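\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof. }}{\hspace*{\fill}$\square$\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\title{\bf Multi-site breathers from infinity and their stability\\ in Klein--Gordon lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct breathers of the discrete Klein--Gordon equation on $\Z^d$ whose amplitude and period diverge as the coupling constant tends to zero. The on-site potential is either even and asymptotically flat, or of Morse type. Its derivative need not have compact support, and its anharmonicity at the origin is unrestricted. The excited sites follow a normal mode of a finite subset of the lattice, and each has an energy above the potential barrier. The excluded frequency windows have the same order as the width of the phonon band. We also prove linear stability. In particular, for every $N$ and every sufficiently small coupling, the Peyrard--Bishop chain has linearly stable breathers with $N$ consecutive open sites. The proofs combine scattering theory for one oscillator with a return map at fixed energy.
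\end{abstract}

\section{Introduction}

This article concerns time-periodic, spatially localized solutions (breathers) of the discrete Klein--Gordon equation
\begin{equation}\label{KG}
\ddot x_n+V'(x_n)=\gamma(\Delta{\bf x})_n:=\gamma\sum_{|m-n|=1}(x_m-x_n),\qquad n\in\Z^d,
\end{equation}
where $\gamma>0$ is small and $V$ tends to a constant at $+\infty$. The main example is the Peyrard--Bishop model of DNA \cite{PB}. There $d=1$, $x_n$ is the stretching of a base pair, and $V$ is, after scaling, the Morse potential
\begin{equation}\label{morse}
V(x)=\tfrac12(1-e^{-x})^2 .
\end{equation}

Breathers that stay inside the potential well can be continued from $\gamma=0$ by the method of MacKay and Aubry \cite{MA}. An oscillator with energy above the barrier escapes when $\gamma=0$, so it offers no periodic orbit to continue. For $\gamma>0$, however, its neighbors pull it back after a time of order $\gamma^{-1/2}$. This suggests a continuation from infinity. James, Levitt and Ferreira \cite{JLF} carried one out for breathers that remain beyond the barrier of the modified DNA potential of \cite{PCJ}.

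Breathers that pass over the barrier and through the well were constructed by James and Pelinovsky \cite{JP}. To our knowledge, theirs is still the strongest result on this problem. It treats one excited site of a chain. The potential must be even, have no quartic term at the origin, and be constant outside a bounded interval. The period must satisfy a non-degeneracy condition, and the harmonics must stay at a distance of order $\gamma^{1/2}$ from the phonon band. Decaying tails, quartic terms, confining potentials, multibreathers and stability are all mentioned in \cite{JP} but not treated.

We address these five questions together, under the following assumptions.
\begin{itemize}
\item[H1] $V\in C^2(\R)$, $V\ge0$, $V(0)=0$, and $V''(x)=\kappa^2+\mu x+\cO(x^2)$ as $x\to0$, with $\kappa>0$.
\item[H2] $V(x)\to V_\infty<\infty$ and $V''(x)=\cO(x^{-4})$ as $x\to+\infty$.
\item[H3] One of two cases holds:

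(a) $V$ is even, and we set $\sigma=-1$;

(b) $V'<0$ on $(-\infty,0)$ and $V(x)\to+\infty$ as $x\to-\infty$, and we set $\sigma=+1$.
\end{itemize}

Assumption (H1) allows arbitrary cubic and quartic terms. Assumption (H2) gives $V'=\cO(x^{-3})$ and $V-V_\infty=\cO(x^{-2})$. We denote the height of the barrier by $V_L=\sup_{x\ge0}V(x)$.

Case (a) contains every potential covered by \cite{JP}. It also contains $\frac14(1+e^{-x^2}(x^2-1))$, which motivates that paper but violates two of its hypotheses. Case (b) contains (\ref{morse}), as well as smooth variants with a hump. An excited site crosses the well in case (a) and rebounds from it in case (b).

The proof rests on two observations. First, the well acts on an excited site only through a scattering time delay. Second, although the period is long, the derivative of the return map at fixed energy is within $\cO(\gamma^{1/2})$ of a rotation. This single estimate gives existence, local uniqueness and stability.

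Several ingredients come from earlier work. The time scale, the one-site period expansion and the subtraction of the quasi-static response of the neighbors are from \cite{JP}. Continuation at fixed energy goes back to Poincar\'e; see \cite{SM} for oscillator networks. Krein signatures were applied to breathers in \cite{Aubry,MS}. After rescaling, case (b) resembles the soft impact limits of \cite{KR,TR}, which concern finitely many degrees of freedom. Exact breathers of chains with rigid impacts are given in \cite{GM,GG}. We do not use theorems from these papers.

Section 2 states the results. Section 3 describes the excited sites, and Section 4 the remaining ones. Existence is proved in Section 5, spatial decay in Section 6, and stability in Section 7. Section 8 contains the proofs of two corollaries.

\section{Main results}

Equation (\ref{KG}) conserves the energy
$$
H=\tfrac12\|\dot{\bf x}\|^2+\sum_nV(x_n)-\tfrac\gamma2\,{\bf x}\cdot\Delta{\bf x},
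$$
where the norm and the dot product are those of $l^2$.

Fix a set $\Lambda\subset\Z^d$ of $N\ge1$ sites. Let $L$ be the restriction of the matrix $-\Delta$ to $\Lambda\times\Lambda$. Choose an orthonormal basis of eigenvectors $\phi^{(1)},\dots,\phi^{(N)}$ of $L$, in any order, with eigenvalues $\omega_j^2$ and $\omega_j>0$. Write $\phi=\phi^{(1)}$ and $\omega=\omega_1$. We call the mode $\phi$ {\em admissible} if
\begin{itemize}
\item $\phi_n\ne0$ for all $n\in\Lambda$, with $\phi_n>0$ in case (b);
\item $\omega_j/\omega$ is not an odd integer for $j=2,\dots,N$.
\end{itemize}
A single site is admissible in every dimension, with $\omega^2=2d$.

The breathers are parameterized by a speed $v$. Site $n$ will meet the well with an energy close to
$$
\cE_n=V_\infty+\tfrac12v^2\phi_n^2 .
$$
We fix a compact interval ${\cal V}\subset(0,\infty)$ such that $\cE_n>V_L$ for all $v\in{\cal V}$ and $n\in\Lambda$. For $\cE>V_L$, define the time delay
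\begin{equation}\label{delay}
\tau(\cE)=\sqrt2\int_0^\infty\Big(\frac1{\sqrt{\cE-V(x)}}-\frac1{\sqrt{\cE-V_\infty}}\Big)dx+\sqrt2\int_{x_\cE}^0\frac{dx}{\sqrt{\cE-V(x)}} .
\end{equation}
Here $x_\cE=0$ in case (a), and $x_\cE$ is the negative root of $V=\cE$ in case (b). The approximate time between two passages through the well is
$$
S_0=\frac{\pi}{\omega\gamma^{1/2}}+\Theta(v),\qquad \Theta(v)=\sum_{n\in\Lambda}\phi_n^2\,\tau(\cE_n).
$$

For $u\in\R^\Lambda$ and $m\notin\Lambda$, let $(Bu)_m$ be the sum of $u_n$ over the neighbors $n\in\Lambda$ of $m$, and put $b=B\phi$. The approximate Floquet multipliers are
\begin{equation}\label{mult}
\hat\rho_j=-e^{i\pi\omega_j/\omega}\quad(2\le j\le N),\qquad
\rho_m=\sigma\exp\Big(i\kappa S_0+\frac{i\mu v\,b_m}{\kappa^3\omega^2}\Big)\quad(m\notin\Lambda).
\end{equation}
They form a finite set ${\cal R}$, and $\hat\rho_j\neq1$ by admissibility. Resonances are measured by
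$$
\delta=\min_{m\notin\Lambda}|1-\rho_m|,\qquad \delta_*=\min_{\rho,\rho'\in{\cal R}}|1-\rho\rho'|\le2\delta .
$$
Finally, let $\Phi(\theta)=\cos\theta$ in case (a) and $\Phi(\theta)=|\cos\theta|$ in case (b).

\begin{theorem}\label{main}
Assume (H1)--(H3) and let $\phi$ be admissible. There are $\gamma_0>0$, $C>0$ and $K\ge2C$ with the following property. If $v\in{\cal V}$, $\gamma\in(0,\gamma_0)$ and
\begin{equation}\label{nonres}
\delta\ge K\gamma^{1/2},
\end{equation}
then (\ref{KG}) has a solution ${\bf x}\in C^2(\R;l^2(\Z^d))$ of energy $E=NV_\infty+v^2/2$ such that
\begin{equation}\label{period}
{\bf x}(-t)={\bf x}(t)=\sigma{\bf x}(t+S),\qquad |S-S_0|\le C\gamma^{1/2}.
\end{equation}
For all $t\in\R$, $n\in\Lambda$ and $m\notin\Lambda$,
\begin{align}
\Big|x_n(t)-\frac{v\phi_n}{\omega\gamma^{1/2}}\,\Phi\Big(\frac{\pi t}S\Big)\Big|&\le C,\label{est1}\\
\Big|x_m(t)-\frac\gamma{\kappa^2}\sum_{k\in\Lambda,\,|k-m|=1}x_k(t)\Big|&\le \frac{C\gamma}\delta,\label{est2}\\
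|x_m(t)|&\le C\gamma^{1/2}\Big(\frac{C\gamma^{1/2}}\delta\Big)^{{\rm dist}(m,\Lambda)-1},\label{est3}
\end{align}
where ${\rm dist}$ is the graph distance. At fixed energy, the solution and $S$ are locally unique up to time shifts. They depend continuously on $v$. The solution is invariant under all lattice symmetries that preserve $\Lambda$ and $\phi$.
\end{theorem}

\begin{theorem}\label{stab}
There is $K_*\ge2K$ such that, if $\gamma$ is small and
\begin{equation}\label{nonres2}
\delta_*\ge K_*\gamma^{1/2},
\end{equation}
then the breather of Theorem \ref{main} is linearly stable in the following sense. Its Floquet spectrum in $l^2\times l^2$ lies on the unit circle. Every $l^2$ solution of the linearized equation is the sum of a multiple of $t\,\dot{\bf x}(t)$ and a function bounded on $\R$. The multiple is zero if the first variation of the energy vanishes.
\end{theorem}

The hypotheses of both theorems hold for most parameters.

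\begin{corollary}\label{most}
Assume (H1)--(H3).
\begin{itemize}
\item[(i)] If $d\le2$ and $\Lambda$ is any finite connected set, the positive ground state of $L$ is admissible. If $d=1$, it also satisfies
\begin{equation}\label{slowslow}
\omega_j+\omega_l\notin2\omega\Z,\qquad 2\le j,l\le N.
\end{equation}
\item[(ii)] Let $\phi$ be admissible. For fixed $v$, the set of $\gamma\in(0,\gamma_1)$ that violate (\ref{nonres}) has measure $\cO(\gamma_1^{3/2})$ as $\gamma_1\to0$. If $V$ is even or is the Morse potential, the measure of the set of $v\in{\cal V}$ that violate (\ref{nonres}) tends to zero as $\gamma\to0$. Under (\ref{slowslow}), both statements also hold for (\ref{nonres2}).
\end{itemize}
In particular, for each $N$ and every sufficiently small $\gamma$, the Peyrard--Bishop chain has linearly stable breathers in which $N$ consecutive sites have amplitudes of order $\gamma^{-1/2}$.
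\end{corollary}

No non-degeneracy condition appears above, because we prescribe the energy. Such a condition is needed only to prescribe the period. The next statement proves the conjecture on non-compact potentials made in Section 2 of \cite{JP}.

\begin{corollary}\label{conj}
Let $d=1$, let $V$ be even and satisfy (H1)--(H2), and fix $E>V_L$ with
$$
Q(E):=\int_0^\infty\Big(\frac1{(E-V(x))^{3/2}}-\frac1{(E-V_\infty)^{3/2}}\Big)dx\ne0 .
$$
Let $X$ be the even solution of $\ddot X+V'(X)+2\gamma X=0$ with $X(0)>0$ and $V(X(0))+\gamma X(0)^2=E$, and let $T$ be its period. There are $K',C>0$ such that, if $\gamma$ is small and
\begin{equation}\label{odd}
|\kappa-2\pi k/T|\ge K'\gamma\quad\mbox{for all odd }k,
\end{equation}
then (\ref{KG}) has an exponentially localized $T$-periodic solution with $x_{-n}=x_n$, ${\bf x}(-t)={\bf x}(t)=-{\bf x}(T/2-t)$, and
$$
\sup_t|x_0(t)-X(t)|\le C,\qquad \sup_{n\ne0}\sup_t|x_n(t)|\le C\gamma^{1/2}.
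$$
\end{corollary}

\begin{remark}
Corollary \ref{conj} contains Theorem 1 of \cite{JP}. Indeed, the couplings allowed there satisfy $|\kappa-2\pi k/T|\ge c\gamma^{1/2}$ for all integers $k$, by Section 4 of \cite{JP}. The two bounds obtained there are $C\gamma^{-1/4}$ and $C\gamma^{1/4}$. By (\ref{est1}) and (\ref{est2}), our exponent $1/2$ cannot be improved.
\end{remark}

\begin{remark}
The phonon band $[\kappa,(\kappa^2+4d\gamma)^{1/2}]$ has width of order $\gamma$. The windows removed by (\ref{nonres}) or (\ref{odd}) therefore have the same order as the resonance tongues themselves. In case (a), $\mu=0$ and even harmonics are not excluded. In case (b), the excited sites displace their neighbors to one side. The resulting frequency shift is the term $\mu vb_m$ in (\ref{mult}), and it produces additional windows.
\end{remark}

\begin{remark}
For soft potentials, in-phase multibreathers on adjacent sites are unstable near the classical anti-continuum limit \cite{ACSA,KK,PS}. The stable breathers of Corollary \ref{most} are in phase, so the limit from infinity behaves differently. We make no claim about nonlinear stability, about parameters inside the excluded windows, or about multiple eigenvalues of $L$.
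\end{remark}

\section{Large-amplitude oscillations on the excited sites}

From now on $\eps=\gamma^{1/2}$ is small and $\jt=1+|t|$. Constants are independent of $\eps$, of $v\in{\cal V}$ and of the lattice site. Sections 3 and 4 do not use (\ref{nonres}). We begin with the uncoupled oscillator
\begin{equation}\label{osc}
\ddot U+V'(U)=0,\qquad \cE=\tfrac12\dot U^2+V(U).
\end{equation}

\begin{lemma}\label{scat}
If $\cE>V_L$, there are numbers $\alpha^\pm,\beta^\pm$ such that
$$
U-t\dot U=\alpha^\pm+\cO(\jt^{-1}),\qquad \dot U=\beta^\pm+\cO(\jt^{-2})\qquad\mbox{for }\pm t\ge0,
$$
and $V'(U)=\cO(\jt^{-3})$. These bounds are uniform when $(U(0),\dot U(0))$ lies in a compact subset of $\{\cE>V_L\}$. Moreover, $\tau\in C^1(V_L,\infty)$ and
\begin{equation}\label{smatrix}
|\beta^\pm|=\sqrt{2(\cE-V_\infty)},\qquad \sigma\beta^+=-\beta^-,\qquad \sigma\alpha^+=-\alpha^-+\tau(\cE)\beta^- .
\end{equation}
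\end{lemma}

\begin{proof}
We have $|\dot U|\ge\sqrt{2(\cE-V_L)}$ everywhere in case (a), and on $\{U\ge0\}$ in case (b). In case (b) the orbit enters $\{U<0\}$ once, turns at $x_\cE$, and crosses $U=0$ again transversally. The duration of this excursion is the last term of (\ref{delay}), which is thus $C^1$ in $\cE$. The first term is smooth by (H2).

In both cases $|U|\ge c|t|-C$, so $V'(U)=\cO(\jt^{-3})$. The expansions follow by integrating $\frac d{dt}(U-t\dot U)=tV'(U)$ and $\ddot U=-V'(U)$. The first two relations in (\ref{smatrix}) come from energy conservation. For large $a$, the time between the two instants at which $|U|=a$ is $2a/|\beta^\pm|+\tau(\cE)+o(1)$. Computing the same time from $U=\alpha^\pm+\beta^\pm t+o(1)$ gives the third relation.
\end{proof}

\begin{lemma}\label{volt}
Suppose that $\ddot w+qw=g$ on an interval containing $0$, with $|q|\le C\jt^{-4}$ and $|w(0)|+|\dot w(0)|\le A$. If $g=0$, then $|w|\le C'A\jt$. If $|g|\le A\jt^k$ with $k\in\{0,1\}$, then $|w|\le C'A\jt^{k+2}$. The constant $C'$ depends only on $C$.
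\end{lemma}

\begin{proof}
Integrate twice and apply Gronwall's inequality to $|w|/\jt$, using the integrability of $\jt|q|$.
\end{proof}

Let $u$ and $y$ be the restrictions of ${\bf x}$ to $\Lambda$ and to its complement. Let $L_c\ge0$ be the restriction of $-\Delta$ to the complement. Then (\ref{KG}) becomes
\begin{align}
\ddot u+\eps^2Lu+F&=0,\qquad F:=V'(u)-\eps^2B^Ty,\label{ueq}\\
\ddot y+\eps^2L_cy+V'(y)&=\eps^2Bu,\label{yeq}
\end{align}
where $V'$ acts componentwise. We use the coordinates
$$
\hat z_j=\phi^{(j)}\cdot(\eps\omega_ju-i\dot u)\quad(1\le j\le N),\qquad z_m=\kappa y_m-i\dot y_m\quad(m\notin\Lambda).
$$
A point of phase space is written $z=(\hat z_1,\zeta)$. The vector $\zeta=(\zeta_s,\zeta_f)$ has a slow part $\zeta_s=(\hat z_2,\dots,\hat z_N)$ and a fast part $\zeta_f=(z_m)_{m\notin\Lambda}$. It belongs to ${\cal Z}=\mathbb C^{N-1}\times l^2$, which we regard as a real Hilbert space. For a fixed $r>0$, set
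$$
\zeta^0=\Big(0,\frac{\eps v}{\kappa\omega}\,b\Big),\qquad {\cal B}_r=\{\zeta\in{\cal Z}:\ \|\zeta-\zeta^0\|\le r\eps\}.
$$
Constants may depend on $r$, which is chosen in Section 5.

Let $\zeta\in{\cal B}_r$, and let $\hat z_1\in[v/2,2v]$ be real. Then $u_n$ has the sign $s_n$ of $\phi_n$, $|u_n|$ is of order $\eps^{-1}$, and $\|y\|+\|\dot y\|=\cO(\eps)$. By (H1) and (H2),
$$
H=NV_\infty+\tfrac12\hat z_1^2+\cO(\eps^2),\qquad \partial_{\hat z_1}H=\hat z_1+\cO(\eps^2),\qquad D_\zeta H=\cO(\eps).
$$
The equation $H=E$ therefore has a unique root $\hat z_1=h(\zeta)$ in $[v/2,2v]$. It is $C^1$, with
\begin{equation}\label{graph}
h=v+\cO(\eps^2),\qquad Dh=\cO(\eps).
\end{equation}

It is convenient to place the passage through the well near $t=0$. Put
$$
t_*=\frac\pi{2\eps\omega},\qquad \ell=1+\max_{\cal V}|\Theta|,\qquad I=[-t_*,t_*+\ell],\qquad I_*=[t_*-\ell,t_*+\ell].
$$
We study the solution with $z(-t_*)=(h(\zeta),\zeta)$, where $\zeta\in{\cal B}_r$. Since $V\ge0$, energy conservation bounds $\|\dot{\bf x}\|$ and, in case (b), bounds all $x_n$ from below. The solution is thus global, and it is $C^1$ in its initial data. On $I$ we have $|\dot u|\le C$, $|u|\le C/\eps$ and $\eps\le C\jt^{-1}$.

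\begin{lemma}\label{apriori}
We have $\|y\|+\|\dot y\|\le C\eps$ on $I$.
\end{lemma}

\begin{proof}
By (\ref{yeq}), the function
$$
H_c=\tfrac12\|\dot y\|^2+\sum_{m\notin\Lambda}V(y_m)+\tfrac12\eps^2y\cdot L_cy-\eps^2y\cdot Bu
$$
satisfies $\dot H_c=-\eps^2y\cdot B\dot u$. Let $Y(t)$ be the maximum of $\|y\|+\|\dot y\|$ over $[-t_*,t]$. Then $H_c(t)\le C\eps^2+C\eps Y(t)$. As long as $Y$ is below a fixed small constant, (H1) gives $H_c\ge c(\|y\|^2+\|\dot y\|^2)-C\eps Y$. Hence $Y^2\le C\eps^2+C\eps Y$, and the claim follows by continuity.
\end{proof}

We now vary the constants in (\ref{ueq}). With $\Omega=L^{1/2}$, let ${\sf C}(t)=\cos(\eps\Omega t)$ and ${\sf S}(t)=(\eps\Omega)^{-1}\sin(\eps\Omega t)$. Define $\alpha(t),\beta(t)\in\R^\Lambda$ by $u={\sf C}\alpha+{\sf S}\beta$ and $\dot u=\dot{\sf C}\alpha+\dot{\sf S}\beta$. Then
\begin{equation}\label{ab}
\dot\alpha={\sf S}F,\qquad \dot\beta=-{\sf C}F,\qquad \hat z_j=e^{i\eps\omega_jt}\,\phi^{(j)}\cdot(\eps\omega_j\alpha-i\beta).
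\end{equation}
The initial conditions give
\begin{equation}\label{ab0}
\alpha(-t_*)=\cO(1),\qquad \phi\cdot\alpha(-t_*)=0,\qquad \beta(-t_*)=-v\phi+\cO(\eps).
\end{equation}
Let $\Sigma(t)=1$ for $t<0$, and $\Sigma(t)=-\sigma$ for $t\ge0$. Let $U_n$ be the solution of (\ref{osc}) with the same data as $u_n$ at $t=0$, and write $U=(U_n)_{n\in\Lambda}$.

\begin{lemma}\label{passage}
The data of $U_n$ lie in a fixed compact subset of $\{\cE>V_L\}$, and its incoming velocity is $\beta_n^-=-v\phi_n+\cO(\eps)$. On $I$,
\begin{gather}
V'(u_n)=\cO(\jt^{-3}),\qquad V''(u_n)=\cO(\jt^{-4}),\label{decay}\\
V'(u_n)-V'(U_n)=\cO(\eps^2\jt^{-1}),\label{compare}\\
\alpha=U-t\dot U+\cO(\eps),\qquad \beta=\dot U+\cO(\eps),\label{abU}\\
u=-\Sigma(t)\,\frac{v\phi}{\eps\omega}\sin(\eps\omega t)+\cO(1).\label{profile}
\end{gather}
\end{lemma}

\begin{proof}
{\em Step 1.} Let $c_0=\frac14\min v|\phi_n|$, the minimum being over $n$ and $v$. We claim that there are fixed $t_1,t_2\ge1$ such that, for all $n\in\Lambda$,
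\begin{equation}\label{lower}
s_nu_n\ge c_0|t|\ \mbox{ on }[-t_*,-t_1],\qquad \sigma s_nu_n\ge c_0|t|\ \mbox{ on }[t_2,t_*+\ell].
\end{equation}
Put $D(t)=|\alpha|/|t|+|\beta+\Sigma v\phi|$. On $I$ we have $\|{\sf S}\|\le|t|$ and $|\sin(\eps\omega t)|\ge\frac35\eps\omega|t|$. Hence, wherever $D\le c_0$, the relevant inequality in (\ref{lower}) holds with $\frac75c_0$ in place of $c_0$. Conversely, suppose that it holds on an interval contained in $\{|t|\ge t'\}$, with $t'\ge1$. Then $|F|\le C|t|^{-3}$ there, by (H2) and Lemma \ref{apriori}. By (\ref{ab}), $\alpha$ and $\beta$ vary on that interval by at most $C/t'$, with $C$ independent of $t'$.

Start at $-t_*$. By (\ref{ab0}), $D\le C/t_1+C\eps$ as long as the first inequality holds and $t\le-t_1$. For large $t_1$, continuity yields the first half of (\ref{lower}).

For small $\eps$, it follows that $s_n\dot u_n(-t_1)<0$ and that the energy (\ref{osc}) of $u_n$ at time $-t_1$ is $\cE_n+\cO(1/t_1)$. Fix $t_1$ so large that this energy stays away from $V_L$ and the corresponding asymptotic speed is within $c_0/(2N)$ of $v|\phi_n|$. On bounded time intervals, $\ddot u_n+V'(u_n)=\cO(\eps^2)$. There $u_n$ is $\cO(\eps^2)$-close in $C^1$ to the solution of (\ref{osc}) with the same data at $-t_1$. These data range over a compact set. For any fixed $t_2$ and small $\eps$, Lemma \ref{scat} gives
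$$
|\alpha(t_2)|\le C_1,\qquad |\beta(t_2)-\sigma v\phi|\le c_0/2+C_1/t_2,
$$
with $C_1$ independent of $t_2$. Thus $D\le c_0/2+C/t_2$ as long as the second inequality holds. A large $t_2$ completes the proof of (\ref{lower}), and (\ref{decay}) follows.

{\em Step 2.} Step 1 gives the claim on the data of $U_n$. It also shows that, for large $|t|$, $U_n$ and $u_n$ have the same sign and are both at least $c|t|$ in modulus. The mean $\bar q$ of $V''$ between $U_n$ and $u_n$ is therefore $\cO(\jt^{-4})$. The difference $w=u_n-U_n$ has zero data at $t=0$ and satisfies
\begin{equation}\label{fn}
\ddot w+\bar qw=f_n:=\eps^2(\Delta{\bf x})_n,\qquad |f_n|\le C\eps^2\jt,\qquad|\dot f_n|\le C\eps^2 .
\end{equation}
Lemma \ref{volt} gives $|w|\le C\eps^2\jt^3$, which proves (\ref{compare}).

It follows that $F=V'(U)+\cO(\eps^2\jt^{-1})$. Since ${\sf S}=t+\cO(\eps^2|t|^3)$ and ${\sf C}=1+\cO(\eps^2t^2)$, equations (\ref{ab}) become
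$$
\dot\alpha=tV'(U)+\cO(\eps^2),\qquad\dot\beta=-V'(U)+\cO(\eps^2).
$$
Integration from $0$ gives (\ref{abU}). Evaluating at $-t_*$ gives the formula for $\beta_n^-$. By Lemma \ref{scat}, we then have $\alpha=\cO(1)$ and $\beta=-\Sigma v\phi+\cO(\eps+\jt^{-2})$. This proves (\ref{profile}).
\end{proof}

\begin{lemma}\label{return}
There is exactly one $t_r\in I_*$ with ${\rm Im}\,\hat z_1(t_r)=0$, and $t_r+t_*=S_0+\cO(\eps)$. On $I_*$,
$$
\sigma\hat z_1=v+\cO(\eps),\qquad \tfrac d{dt}{\rm Im}\,\sigma\hat z_1=\eps\omega v+\cO(\eps^2),\qquad \|\zeta\|+\|\dot\zeta\|=\cO(\eps).
$$
\end{lemma}

\begin{proof}
The energy of $U_n$ is $\cE_n+\cO(\eps)$. By (\ref{smatrix}) and (\ref{abU}), on $I_*$ we have
$$
\sigma\beta=v\phi+\cO(\eps),\qquad \sigma\alpha_n=-\alpha_n(-t_*)-v\phi_n\tau(\cE_n)+\cO(\eps).
$$
With (\ref{ab0}), this gives $\sigma\phi\cdot\alpha=-v\Theta+\cO(\eps)$. The last formula of (\ref{ab}) now yields $\sigma\hat z_1=v+\cO(\eps)$, $\zeta_s=\cO(\eps)$ and
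$$
{\rm Im}\,\sigma\hat z_1(t)=\eps\omega v\,(t-t_*-\Theta)+\cO(\eps^2).
$$
The derivatives of the $\hat z_j$ are obtained from $\frac d{dt}\hat z_j=i\eps\omega_j\hat z_j+i\phi^{(j)}\cdot F$, since $F=\cO(\eps^3)$ on $I_*$. The bounds on $\zeta_f$ and $\dot\zeta_f$ follow from Lemma \ref{apriori} and (\ref{yeq}). The statement on $t_r$ is now immediate.
\end{proof}

The next lemma shows that, seen from far away, the singular term $V''(u_n)$ of the linearized equation produces at most a change of sign.

\begin{lemma}\label{jost}
For $n\in\Lambda$, the equation $\ddot\psi+V''(u_n)\psi=0$ has solutions $\psi_n,\chi_n$ with $\psi_n\dot\chi_n-\dot\psi_n\chi_n=1$ such that, on $I$,
\begin{align*}
\psi_n&=\Sigma+\cO(\eps+\jt^{-2}),&\dot\psi_n&=\cO(\eps^2+\jt^{-3}),\\
\chi_n&=\Sigma t+\cO(1),&\dot\chi_n&=\Sigma+\cO(\eps+\jt^{-2}).
\end{align*}
\end{lemma}

\begin{proof}
Let $\psi$ be the solution with $\psi(0)=\dot u_n(0)$ and $\dot\psi(0)=-V'(u_n(0))$. The function $\dot u_n$ solves the same equation with source $\dot f_n$, and its data differ from those of $\psi$ by $\cO(\eps^2)$. By (\ref{fn}) and Lemma \ref{volt}, $|\psi-\dot u_n|\le C\eps^2\jt^2$. Therefore
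$$
\tfrac d{dt}\big(\dot\psi+V'(u_n)\big)=-V''(u_n)(\psi-\dot u_n)=\cO(\eps^2\jt^{-2}).
$$
Integrating and using (\ref{compare}), we find $\dot\psi=-V'(U_n)+\cO(\eps^2)$, and then $\psi=\dot U_n+\cO(\eps)$. By Lemma \ref{scat}, $\psi_n=\psi/\beta_n^-$ has the stated properties.

The region $\{\cE>V_L\}$ contains no equilibrium of (\ref{osc}), so the data of $\psi_n$ at $0$ are bounded away from zero. We can thus choose $\chi_n$ with bounded data and Wronskian $1$. Lemma \ref{volt} gives $\chi_n=\cO(\jt)$, whence $\ddot\chi_n=\cO(\jt^{-3})$. At $t=\pm t_*$, the Wronskian identity gives $\dot\chi_n=\Sigma+\cO(\eps)$. Integrating $\ddot\chi_n$ from these two points gives the estimate for $\dot\chi_n$. Integrating once more, from $0$, gives the estimate for $\chi_n$.
\end{proof}

\section{Small-amplitude oscillations on the remaining sites}

Following \cite{JP}, we subtract from $y$ the quasi-static response $g=\eps^2\kappa^{-2}Bu$. Set
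$$
w=\kappa(y-g)-i(\dot y-\dot g).
$$

\begin{lemma}\label{response}
On $I$ we have $\|w\|\le C(\|\zeta_f(-t_*)-\zeta_f^0\|+\eps^2)$. On $I_*$, the same bound holds for $\|\sigma\zeta_f-\zeta_f^0\|$.
\end{lemma}

\begin{proof}
With $W(x)=V'(x)-\kappa^2x$, equation (\ref{yeq}) reads
$$
\dot w=i\kappa w+i\big(\ddot g+\eps^2L_cy+[W(y)-W(g)]+W(g)\big).
$$
By (\ref{decay}), $|\ddot u|\le C(\jt^{-3}+\eps)$. Hence the first two source terms have norm $\cO(\eps^2)$ in $L^1(I;l^2)$. The bracket has norm at most $C\eps\|w\|$, because $W'(x)=\cO(x)$ and $y,g=\cO(\eps)$. For the last term, $W(g)=\cO(\eps^2)$ and $\frac d{dt}W(g)=\cO(\eps^3)$. An integration by parts shows that it contributes $\cO(\eps^2)$ to Duhamel's formula. Gronwall's inequality now gives $\|w\|\le C(\|w(-t_*)\|+\eps^2)$.

Finally, by (\ref{profile}), $\kappa g-i\dot g$ equals $\zeta_f^0+\cO(\eps^2)$ at $-t_*$ and $\sigma\zeta_f^0+\cO(\eps^2)$ on $I_*$.
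\end{proof}

A cubic term in $V$ changes $V''(y_m)$ by $\cO(\eps)$. This is not a small perturbation over a time of order $\eps^{-1}$, so we average it.

\begin{lemma}\label{average}
Fix $k\in\R$. Let $m\notin\Lambda$, and let $q$ be real and continuous with $q=ky_m+\cO(\eps^2)$ on $I$. If $\ddot\eta+(\kappa^2+q)\eta=0$ and $p=\kappa\eta-i\dot\eta$, then for $s,t\in I$,
\begin{gather*}
p(t)=e^{i\kappa(t-s)+i\vartheta(s,t)}p(s)+\cO(\eps)|p(s)|,\\
\vartheta(s,t):=\frac1{2\kappa}\int_s^tq\,dt'=\frac{k\eps^2}{2\kappa^3}\int_s^t(Bu)_m\,dt'+\cO(\eps).
\end{gather*}
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}, $\ddot y_m+\kappa^2y_m=\eps^2(Bu)_m+\cO(\eps^2)$. Integration gives the formula for $\vartheta$. Next multiply this equation by $e^{-2i\kappa t}$ and integrate by parts, twice in the term $\ddot y_m$ and once in the term $(Bu)_m$. This gives $-3\kappa^2\int_s^ty_me^{-2i\kappa t'}dt'=\cO(\eps)$. Hence $qe^{-2i\kappa t}$ has a primitive of size $\cO(\eps)$ on $I$.

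The function $\tilde p(t)=e^{-i\kappa t-i\vartheta(s,t)}p(t)$ satisfies
$$
\frac{d\tilde p}{dt}=\frac i{2\kappa}\,\big(qe^{-2i\kappa t}\big)\big(e^{-2i\vartheta}\,\overline{\tilde p}\,\big).
$$
Since $q=\cO(\eps)$, Gronwall's inequality gives $|\tilde p|\le C|p(s)|$. The derivative of the last factor is then $\cO(\eps)|p(s)|$. One integration by parts yields $\tilde p(t)-\tilde p(s)=\cO(\eps)|p(s)|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Define the return map $P:{\cal B}_r\to{\cal Z}$ by letting $P(\zeta)$ be the $\zeta$-component of $\sigma z(t_r)$. The crossing in Lemma \ref{return} is transversal, so $P$ is $C^1$. Let $R$ be the isometry of ${\cal Z}$ that multiplies $\hat z_j$ by $\hat\rho_j$ and $z_m$ by $\rho_m$.

\begin{lemma}\label{key}
We have $\|DP(\zeta)-R\|\le C\eps$ for all $\zeta\in{\cal B}_r$.
\end{lemma}

\begin{proof}
Let $(\xi,\eta)$ solve the linearization of (\ref{ueq})--(\ref{yeq}),
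\begin{align*}
\ddot\xi+V''(u)\xi&=G:=-\eps^2L\xi+\eps^2B^T\eta,\\
\ddot\eta+V''(y)\eta&=-\eps^2L_c\eta+\eps^2B\xi .
\end{align*}
Denote its coordinates by $Z=(\hat Z_j,Z_m)$, and assume $\|Z(-t_*)\|\le1$. We first prove that
\begin{equation}\label{flow}
\sigma Z(t_r)={\rm diag}(1,R)\,Z(-t_*)+\cO(\eps).
\end{equation}

Let $\psi$ and $\chi$ be the diagonal matrices formed from Lemma \ref{jost}. Write $\xi=\eps^{-1}\psi a_1+\chi a_2$ and $\dot\xi=\eps^{-1}\dot\psi a_1+\dot\chi a_2$. Then
\begin{equation}\label{aeq}
\dot a_1=-\eps\chi G,\qquad\dot a_2=\psi G,\qquad G=-\eps L(\psi a_1+\eps\chi a_2)+\eps^2B^T\eta .
\end{equation}
By Lemma \ref{jost}, at $-t_*$ and on $I_*$ we have
\begin{equation}\label{ends}
(\eps\xi,\dot\xi)=\Sigma\,(a_1+\eps ta_2,\ a_2)+\cO(\eps)(|a_1|+|a_2|).
\end{equation}
The matrices $\psi$ and $\eps\chi$ are bounded, and $V''(y)-\kappa^2=\cO(\eps)$. Hence $(a_1,a_2,e^{-i\kappa t}(\kappa\eta-i\dot\eta))$ solves a linear system with coefficients of size $\cO(\eps)$. It is therefore bounded on $I$.

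{\em Excited sites.} In (\ref{aeq}), drop $\eta$ and replace $(\psi,\eps\chi)$ by $\Sigma(1,\eps t)$. This changes the right sides by $\cO(\eps^2+\eps\jt^{-2})$, whose integral is $\cO(\eps)$. By Gronwall's inequality, the solution changes by $\cO(\eps)$. The scalar $\Sigma$ enters the new system only through $\Sigma^2=1$. That system says exactly that $\xi^0=\eps^{-1}a_1+ta_2$ satisfies $\dot\xi^0=a_2$ and $\ddot\xi^0+\eps^2L\xi^0=0$. Since $\Sigma(-t_*)=1$ and $\Sigma(t_r)=-\sigma$, formula (\ref{ends}) gives
$$
\sigma\hat Z_j(t_r)=-e^{i\eps\omega_j(t_r+t_*)}\hat Z_j(-t_*)+\cO(\eps)=-e^{i\pi\omega_j/\omega}\hat Z_j(-t_*)+\cO(\eps).
$$
The factor on the right is $1$ for $j=1$, and $\hat\rho_j$ otherwise.

{\em Remaining sites.} The function $\tilde\eta=\eta-\eps^2\kappa^{-2}B\xi$ satisfies
$$
\ddot{\tilde\eta}+V''(y)\tilde\eta=-\eps^2L_c\eta-\eps^2\kappa^{-2}\big(B\ddot\xi+(V''(y)-\kappa^2)B\xi\big).
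$$
We have $\xi=\cO(\eps^{-1})$ and $\ddot\xi=\cO(\eps^{-1}\jt^{-4}+\eps)$, so the right side has norm $\cO(\eps)$ in $L^1(I;l^2)$. The left side is diagonal, and Lemma \ref{average} applies to each component with $k=\mu$, uniformly in $m$. In case (a), $\mu=0$. In case (b), (\ref{profile}) gives
$$
\eps^2\int_{-t_*}^{t_r}(Bu)_m\,dt=\frac{2vb_m}{\omega^2}+\cO(\eps).
$$
Moreover, $\kappa(t_r+t_*)=\kappa S_0+\cO(\eps)$, so the total phase is that of (\ref{mult}) up to $\cO(\eps)$. At both ends, $\tilde\eta-\eta$ and its derivative are $\cO(\eps)$. Duhamel's formula completes the proof of (\ref{flow}).

{\em Return time.} Let $\zeta'\in{\cal Z}$ be a unit vector, and take $Z(-t_*)=(Dh\,\zeta',\zeta')$. By (\ref{graph}) and (\ref{flow}), $\hat Z_1(t_r)=\cO(\eps)$. Differentiating ${\rm Im}\,\hat z_1(t_r)=0$ and using Lemma \ref{return}, we get $Dt_r\,\zeta'=\cO(1)$. Now $DP\,\zeta'$ is the $\zeta$-component of $\sigma Z(t_r)+\sigma\dot z(t_r)\,Dt_r\,\zeta'$. Since $\dot\zeta(t_r)=\cO(\eps)$, it equals $R\zeta'+\cO(\eps)$.
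\end{proof}

Write $P=(P_s,P_f)$. Applied to the single point $\zeta^0$, Lemmas \ref{return} and \ref{response} give
\begin{equation}\label{resid}
|P_s(\zeta^0)|\le C\eps,\qquad\|P_f(\zeta^0)-\zeta_f^0\|\le C\eps^2,
\end{equation}
with $C$ independent of $r$. The slow block of $(1-R)^{-1}$ is bounded, by admissibility, and the fast block has norm $1/\delta$. Consider
$$
{\cal T}(\zeta)=\zeta+(1-R)^{-1}(P(\zeta)-\zeta).
$$
For $\delta\ge\eps$, (\ref{resid}) gives $\|{\cal T}(\zeta^0)-\zeta^0\|\le C_0\eps$, with $C_0$ independent of $r$. We now fix $r=4C_0$. By Lemma \ref{key}, on ${\cal B}_r$ we have
\begin{equation}\label{contr}
\|D{\cal T}\|=\|(1-R)^{-1}(DP-R)\|\le C\eps/\delta\le\tfrac12,
\end{equation}
provided that (\ref{nonres}) holds with $K$ large. Thus $P$ has exactly one fixed point $\zeta^*$ in ${\cal B}_r$, and $\zeta^*\in{\cal B}_{r/2}$. The contraction is uniform in $v$, so $\zeta^*$ and $t_r$ are continuous in $v$.

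For the corresponding solution, the point $\sigma z(t_r)$ has energy $E$ and $\zeta$-component $\zeta^*$. Its first coordinate is real and close to $v$, so it equals $h(\zeta^*)$. Hence $\sigma z(t_r)=z(-t_*)$. Equation (\ref{KG}) is invariant under ${\bf x}\mapsto\sigma{\bf x}$, and so ${\bf x}(t+S)=\sigma{\bf x}(t)$ with $S=t_r+t_*$.

Any nearby solution with the same energy and a nearby $S$ crosses $\{{\rm Im}\,\hat z_1=0\}$ at a fixed point of $P$. This proves local uniqueness. Time reversal acts by $\zeta\mapsto\bar\zeta$. It preserves ${\cal B}_r$ and maps fixed points to fixed points, and so do the lattice symmetries that preserve $\Lambda$ and $\phi$. All of them therefore fix $\zeta^*$. After moving the initial time $-t_*$ to $0$, we obtain (\ref{period}). Estimate (\ref{est1}) follows from (\ref{profile}), because $\pi/S=\eps\omega+\cO(\eps^2)$.

Finally, Lemma \ref{key} and (\ref{resid}) show that the fast part of $(1-R)(\zeta^*-\zeta^0)$ is $\cO(\eps^2)$. Thus $\|\zeta_f^*-\zeta_f^0\|\le C\eps^2/\delta$, and Lemma \ref{response} gives (\ref{est2}). The remaining estimate (\ref{est3}) is proved in the next section.

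\section{Exponential decay on $\Z^d$}

We keep the time origin of Section 3. For $k\ge1$, let $Y_k$ be the supremum of $|y_m(t)|$ over all $t$ and all $m$ with ${\rm dist}(m,\Lambda)\ge k$. Lemma \ref{apriori} gives $Y_1\le C\eps$, so (\ref{est3}) follows from the next lemma.

\begin{lemma}
If $K$ is large enough, then $Y_k\le C\eps\,\delta^{-1}Y_{k-1}$ for all $k\ge2$.
\end{lemma}

\begin{proof}
Let ${\rm dist}(m,\Lambda)\ge k$. Then $(Bu)_m=0$ and $\rho_m=\sigma e^{i\kappa S_0}$. Regard the equation for $y_m$ as the linear equation
$$
\ddot y_m+(\kappa^2+q)y_m=\eps^2(\Delta{\bf x})_m,\qquad q=\frac{W(y_m)}{y_m}=\frac\mu2y_m+\cO(\eps^2),
$$
with $q=0$ where $y_m=0$. The source has norm at most $C\eps Y_{k-1}$ in $L^1(I)$. Lemma \ref{average} applies, with $\vartheta=\cO(\eps)$. Duhamel's formula and periodicity give
$$
z_m(-t_*)=\sigma z_m(t_r)=\rho_mz_m(-t_*)+\cO(\eps)|z_m(-t_*)|+\cO(\eps Y_{k-1}).
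$$
For large $K$, the middle term is absorbed and $|z_m(-t_*)|\le C\eps Y_{k-1}/\delta$. A second use of Duhamel's formula extends this bound to $I$.
\end{proof}

The constants $C$ in (\ref{period})--(\ref{est3}) do not grow when $K$ is increased. We may therefore take $K\ge2C$, and Theorem \ref{main} is proved.

\section{Linear stability}

We prove Theorem \ref{stab}. Let $M=DP(\zeta^*)$. The linearized flow preserves the symplectic form
$$
\sum_{j=1}^N\frac1{\eps\omega_j}\,{\rm Im}\big(\overline{\hat Z_j}\,\hat Z_j'\big)+\frac1\kappa\sum_{m\notin\Lambda}{\rm Im}\big(\overline{Z_m}\,Z_m'\big).
$$
On $\ker dH$, this form is unchanged when multiples of $\dot z$ are added to its arguments. The term $j=1$ vanishes on $\{{\rm Im}\,\hat Z_1=0\}$. Hence $M$ preserves the sum of the remaining terms.

Divide $\hat z_j$ by $(\eps\omega_j)^{1/2}$ and $z_m$ by $\kappa^{1/2}$. This leaves $R$ unchanged. In the new coordinates, $M^TJM=J$, where $J$ is multiplication by $i$ on the real space ${\cal Z}$. Split $M$ into slow and fast blocks. By Lemma \ref{key}, the diagonal blocks $M_{ss}$ and $M_{ff}$ are still within $\cO(\eps)$ of those of $R$. The block from slow to fast variables satisfies $M_{fs}=\cO(\eps^{3/2})$. The lemma gives only $\cO(\eps^{1/2})$ for $M_{sf}$, but the symplectic identity
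$$
M_{ss}^TJM_{sf}+M_{fs}^TJM_{ff}=0
$$
improves this to $\cO(\eps^{3/2})$. Thus $\|M-R\|\le C\eps$ also holds in the new coordinates.

The complexification of ${\cal Z}$ is the orthogonal sum of the eigenspaces ${\cal Z}_\pm$ on which $J=\pm i$. The Krein form ${\cal K}(\zeta)=\|\zeta_+\|^2-\|\zeta_-\|^2$ is invariant under $M$. The unitary operator $R$ has spectrum ${\cal R}$ on ${\cal Z}_+$ and $\overline{\cal R}$ on ${\cal Z}_-$. The distance between these two sets is $\delta_*$.

Let $\Gamma$ be the boundary of the union of the discs of radius $\delta_*/3$ centered on ${\cal R}$. Its length is at most $C\delta_*$, and the resolvent of $R$ has norm at most $3/\delta_*$ on it. For large $K_*$, the Riesz projection $\Pi$ of $M$ associated with $\Gamma$ is well defined. By the resolvent identity, it differs from the orthogonal projection on ${\cal Z}_+$ by at most $C\eps/\delta_*\le\frac12$. Consequently,
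$$
{\cal K}(\zeta)\ge\tfrac12\|\zeta\|^2\ \mbox{ on }{\rm Ran}\,\Pi,\qquad {\cal K}(\zeta)\le-\tfrac12\|\zeta\|^2\ \mbox{ on }\ker\Pi .
$$
Both subspaces are invariant under $M^{\pm1}$. Therefore $\sup_{k\in\Z}\|M^k\|<\infty$, and the spectrum of $M$ lies on the unit circle.

It remains to restore the two removed directions. Let ${\cal M}$ be $\sigma$ times the linearized flow over the time $S$. It fixes $\dot z$ and preserves $dH$, and it induces $M$ on $\ker dH/\R\dot z$. By (\ref{contr}), $1-M$ is invertible. Phase space thus splits into two invariant parts. The first lies in $\ker dH$, and there ${\cal M}$ is similar to $M$; it produces bounded solutions. The second is a plane containing $\dot z$, on which ${\cal M}Z=Z+c\,dH(Z)\,\dot z$ for some $c\in\R$. A solution starting in this plane becomes periodic after subtraction of $c\,dH(Z)\,t\,\dot{\bf x}(t)/S$. This proves Theorem \ref{stab}.

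\section{Proofs of the corollaries}

{\bf Proof of Corollary \ref{most}.} (i) By the Perron--Frobenius theorem, the ground state is simple and positive. We use Galois conjugation, a familiar tool for resonances in the Fermi--Pasta--Ulam chain \cite{Rink}. The matrix $L$ has integer entries and spectrum in $(0,4d)$. Each $\omega_j$ is therefore a nonzero algebraic integer, and all its conjugates have modulus less than $2\sqrt d$. The product of the conjugates of $\omega$ is a nonzero integer, so some automorphism $\iota$ of $\overline{\mathbb Q}$ satisfies $|\iota\omega|\ge1$.

If $\omega_j=k\omega$ with an integer $k$, then $k\le|\iota\omega_j|<2\sqrt d$. For $d\le2$ this excludes $k\ge3$, and simplicity excludes $k=1$.

Now let $d=1$, and suppose that $\omega_j+\omega_l=2k\omega$ with $j,l\ge2$. Then $k\ge2$, since $\omega_j,\omega_l>\omega$. Applying $\iota$ gives $4\le|\iota\omega_j|+|\iota\omega_l|<4$, a contradiction.

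(ii) Under (\ref{slowslow}), the products $\hat\rho_j\hat\rho_l$ are constants different from $1$. Each of the finitely many remaining conditions in (\ref{nonres}) and (\ref{nonres2}) can fail only if
\begin{equation}\label{window}
{\rm dist}\Big(\frac{k\kappa\pi}{\omega\eps}+k\kappa\Theta(v)+c_1v+c_2,\ 2\pi\Z\Big)\le C\eps,
\end{equation}
where $k\in\{1,2\}$ and $c_1,c_2$ are constants. For fixed $v$, (\ref{window}) confines $\gamma$ to intervals indexed by large integers $l$. The $l$-th interval has position of order $l^{-2}$ and length $\cO(l^{-4})$. Summing over $l\ge c\gamma_1^{-1/2}$ gives $\cO(\gamma_1^{3/2})$.

For fixed $\gamma$, it suffices to show that $\Theta$ is real analytic and not affine. Indeed, the derivative of $k\kappa\Theta(v)+c_1v$ then has finitely many zeros in ${\cal V}$, so the measure of the set (\ref{window}) tends to zero with $\eps$.

For even $V$, analyticity is clear from (\ref{delay}). As $v\to\infty$,
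$$
\Theta(v)=\frac1{v^3}\sum_n|\phi_n|^{-1}\int_\R(V-V_\infty)\,dx+\frac3{2v^5}\sum_n|\phi_n|^{-3}\int_\R(V-V_\infty)^2dx+\cO(v^{-7}).
$$
The second coefficient is positive, so $\Theta$ is not affine. For the Morse potential, the solution of (\ref{osc}) with asymptotic speed $p$ is given by $e^{U}=p^{-2}(\sqrt{1+p^2}\cosh pt-1)$. By (\ref{smatrix}),
$$
\tau=\frac2p\log\frac{2p^2}{\sqrt{1+p^2}} .
$$
Hence $\Theta$ is analytic on $(0,\infty)$ and tends to $-\infty$ as $v\to0$. It is again not affine. \hfill$\square$

\medskip\noindent
{\bf Proof of Corollary \ref{conj}.} Take $\Lambda=\{0\}$, $\omega=\sqrt2$ and $v=\sqrt{2(E-V_\infty)}$, and let ${\cal V}$ be a small interval around $v$. The function $X$ solves (\ref{ueq}) with $y=0$, and its initial coordinate is $\hat z_1=v+\cO(\eps^2)$. The proofs of Lemmas \ref{passage} and \ref{return} use only the smallness of $y$, so they apply to $X$. They give
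$$
T/2=S_0(v)+\cO(\eps),\qquad X(t)=\frac v{\sqrt2\,\eps}\cos\frac{2\pi t}T+\cO(1).
$$

By (\ref{delay}), $\Theta'(v)=-vQ(E)/\sqrt2\ne0$. We can thus fix $A$ so large that, by (\ref{period}), $S-T/2$ takes opposite signs at the speeds $v\pm A\eps$ whenever Theorem \ref{main} applies there. Condition (\ref{odd}) gives
$$
|1+e^{i\kappa T/2}|=2|\cos(\kappa T/4)|\ge TK'\gamma/\pi\ge cK'\eps .
$$
For large $K'$, condition (\ref{nonres}) therefore holds on the whole interval $[v-A\eps,v+A\eps]$. By continuity, $S=T/2$ at some point of this interval. The symmetries, the two bounds and the localization follow from Theorem \ref{main}. \hfill$\square$

\end{document}
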